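\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\PGL}{PGL}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ea}{\mathsf{a}}
\newcommand{\eb}{\mathsf{b}}
\newcommand{\ec}{\mathsf{c}}
\newcommand{\ed}{\mathsf{d}}

\begin{document}

\title{Algebraic independence on the $q$-deformed real line}
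\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jouteur showed that the $q$-deformation of irrational numbers commutes with an action of $\PGL_2(\ZZ)$. We prove that, outside a set of Lebesgue measure zero, this action accounts for all algebraic relations between $q$-real numbers. More precisely, there is a set of full measure in $\RR$ in which any pairwise inequivalent numbers have algebraically independent deformations over $\CC(q)$. It follows that $q$-real numbers have no addition, multiplication or duplication formula, even on a set of positive measure. It also follows that, for almost every parameter in a family of polynomial equations, the Vieta relations which survive deformation are those coming from $\PGL_2(\ZZ)$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

Morier-Genoud and Ovsienko \cite{MGO,MGOr} attach to each real number $x$ a Laurent series $[x]_q$ with integer coefficients. Their construction is connected with fence posets \cite{OR}, stability conditions \cite{BBL}, hyperbolic geometry \cite{JPT} and Kleinian groups \cite{Elz}, and the sharp lower bound for the radius of convergence of $[x]_q$ is now known \cite{EO}. We refer to \cite{MGOs} for a survey.

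Much less is known about the relations between different $q$-real numbers. Leclere and Morier-Genoud \cite{LMG} asked how algebraic operations behave under deformation, and Ovsienko and Ustinov \cite{OU} asked which Vieta relations survive it. For irrational $x$, one has
\begin{equation}\label{formulas}
[x+1]_q=q[x]_q+1,\quad \left[-\frac1x\right]_q=-\frac{1}{q[x]_q},\quad [-x]_q=\frac{-[x]_q+1-q^{-1}}{(q-1)[x]_q+1}.
\end{equation}
The last formula is due to Jouteur \cite{Jou}. The deformed Vieta relations found in degree $3$ in \cite{OU}, and in degrees $4$ and $6$ in \cite{Jou}, all follow from \eqref{formulas}.

In this paper we prove a converse. Once a null set is removed from $\RR$, every polynomial relation between $q$-real numbers, of any degree and in any number of variables, is a consequence of \eqref{formulas}.

\subsection{Background on $q$-real numbers}

The group $\Gamma=\PGL_2(\ZZ)$ is generated by $T:x\mapsto x+1$ and $J:x\mapsto 1/x$. Two numbers are \emph{equivalent}, written $x\sim y$, if they lie in the same $\Gamma$-orbit. We use two facts about $q$-numbers.

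\begin{thm}[\cite{Jou}]\label{thm:jouteur}
There is a homomorphism $M\mapsto M_q$ from $\Gamma$ to $\PGL_2(\QQ(q))$ with
$$
T_q=\begin{pmatrix}q&1\\0&1\end{pmatrix},\qquad J_q=\begin{pmatrix}q-1&1\\q&1-q\end{pmatrix},
$$
and $[M\cdot x]_q=M_q\cdot[x]_q$ for every irrational $x$.
\end{thm}

The (right) deformation of a rational number $M\cdot 0$, with $\det M=1$, is $M_q\cdot 0$.

\begin{thm}[{\cite[Theorem 1.1 and its proof]{Eti}}]\label{thm:etingof}
For $x\geq1$, the series $[x]_q$ converges near $q=0$ and extends holomorphically to a domain containing $[0,1)$. On this domain it is the limit of the deformed convergents of the negative continued fraction of $x$.
\end{thm}

By translation, every $[x]_q$ is an analytic function of $q\in(0,1)$. A polynomial relation holds between the series if and only if it holds between these functions on some interval.

\subsection{Algebraic independence}

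Our main result is the following.

\begin{thm}\label{thm:main}
There is a $\Gamma$-invariant set $\cE\subset\RR\setminus\QQ$, whose complement has Lebesgue measure zero, such that for all $r\geq 1$ and all pairwise inequivalent $x_1,\dots,x_r\in\cE$, the series
$$
[x_1]_q,\ \dots,\ [x_r]_q
$$
are algebraically independent over $\CC(q)$.
\end{thm}

Thus the transcendence degree of the field generated by the deformations of finitely many elements of $\cE$ is the number of orbits they meet.

The theorem covers \emph{every} tuple in $\cE$. Independence for almost every tuple in $\RR^r$ is easy, since letting $q\to1$ turns a relation between the $[x_i]_q$ into a relation over $\QQ$ between the $x_i$. Here the $x_i$ may be tied to each other arbitrarily, for instance as $x$, $2x$, $x^2$, or as the roots of one polynomial.

We prove a stronger statement, in which only one of the numbers has to lie in $\cE$.

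\begin{defi}
An irrational number $[a_0;a_1,a_2,\dots]$ is \emph{tame} if
$$
a_n=O(n^2)\quad\text{and}\quad a_1+\dots+a_n-\max_{1\leq i\leq n}a_i=O(n\log n).
$$
\end{defi}

Tameness is invariant under $\Gamma$. Numbers with bounded partial quotients are tame. So is almost every number, by the Borel--Cantelli lemma and the theorem of Diamond and Vaaler \cite{DV} that the trimmed sum above is almost everywhere asymptotic to $n\log n/\log 2$.

\begin{thm}\label{thm:strong}
There is a $\Gamma$-invariant set $\cE$ of tame numbers, of full measure, such that for every $x\in\cE$ the series $[x]_q$ is transcendental over the field
$$
\CC(q)\big([y]_q ~|~ y \text{ tame},\ y\not\sim x\big).
$$
\end{thm}

Theorem~\ref{thm:main} follows at once. The set $\cE$ is constructed in Section~\ref{sec:rigid}, and Theorem~\ref{thm:strong} is proved in Sections~\ref{sec:vary} and~\ref{sec:proof}.

\subsection{Application to functional equations and Vieta relations}

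\begin{coro}\label{coro:families}
Let $f_1,\dots,f_r$ be nonconstant real analytic functions on a connected open set $U\subset\RR^m$. Suppose that there is no identity $f_j=M\cdot f_i$ with $i\neq j$ and $M\in\Gamma$. Then $[f_1(b)]_q,\dots,[f_r(b)]_q$ are algebraically independent over $\CC(q)$ for almost every $b\in U$.
\end{coro}

For example, for almost every $(x,y)$ there is no algebraic relation between
$$
[x]_q,\ [y]_q,\ [x+y]_q,\ [xy]_q,\ [x+\tfrac12]_q,\ [x^2]_q,\ [2x]_q,\ [3x]_q,\ [4x]_q,\ \dots
$$
In Section~\ref{sec:applications} we prove the corollary and apply it to roots of polynomials. This answers the question of \cite{OU} for almost all real values of the parameters. It does not answer it for integer values, because no algebraic number is known to lie in $\cE$. We also show there that the exceptional set in Theorem~\ref{thm:main} cannot be countable.

\subsection{Idea of the proof}

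Almost every $x$ has infinitely many partial quotients $A=a_n$ much larger than $a_1+\dots+a_{n-1}$. Such a quotient enters $[x]_q$ through $q^A$, which varies faster than the other terms near $q=1$. In the spirit of Borel's theorem on exponential sums, an algebraic relation must then remain almost true when $A$ is replaced by $A+\tau$, with $\tau$ a free variable.

The modified $[x]_q$ hardly depends on $\tau$, except near one pole. This pole has to be shared by another number in the relation. Its position is governed by a sum $u(y_-)+u(y_+)$, where $y_-$ and $y_+$ are the continued fractions read backwards and forwards from $A$. We show that with positive probability the sum determines both terms. The two numbers then have the same continued fraction around $A$, over a range long enough to force their equivalence.

Throughout, $c$ and $C$ denote positive constants which may change from line to line.

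\section{A symmetric form of the deformed action}

\subsection{Change of coordinate}

We write $q=e^{-2h}$ with $|h|\leq h_0$, where $h_0$ is a small absolute constant. Put
$$
\beta=\frac{1+\sqrt{1+4\sinh^2h}}{2},\qquad v=\frac{\beta}{\sinh h},\qquad
\Theta_h=\begin{pmatrix}e^{-h}&v^{-1}\\-e^{-h}v^{-1}&1\end{pmatrix}.
$$
Then $v^{-1}=h+O(h^3)$, and $\Theta_h$ is holomorphic with $\Theta_0=\mathrm{Id}$. For $M\in\Gamma$ let $M_h=\Theta_hM_q\Theta_h^{-1}$.

\begin{lemma}
As fractional-linear maps, $J_h=J$ and $T_h=T_h^1$, where for $\sigma\in\CC$
$$
T_h^\sigma=\begin{pmatrix}\cosh h\sigma&v\sinh h\sigma\\v^{-1}\sinh h\sigma&\cosh h\sigma\end{pmatrix},
\quad\text{so that}\quad
T_h=\begin{pmatrix}\cosh h&\beta\\\beta-1&\cosh h\end{pmatrix}.
$$
\end{lemma}

\begin{proof}
Let $b=2\beta-1$, so that $b^2=q-1+q^{-1}$, and let $Z=(1+(q-1)X)/b$. In the coordinate $Z$, the maps $T_q$ and $J_q$ are $Z\mapsto qZ$ and $Z\mapsto(bZ-1)/(Z-b)$. The lemma follows from $\Theta_h\cdot X=v(1-Z)/(1+Z)$ and $v^2=(b+1)/(b-1)$.
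\end{proof}

\begin{nota}
Let $g$ be a word in $T$ and $J$. We write $g_h$ for the corresponding product of the matrices $T_h$ and $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, and $\|g\|_h$ for the sum of the moduli of its entries. The length $|g|$ is the number of letters $T$. The mirror word is denoted by $\tilde g$. Since both generators have equal diagonal entries, $\tilde g_h$ is obtained from $g_h$ by exchanging its diagonal entries.
\end{nota}

\subsection{Infinite words}

Put $R=T$ and $L=JTJ$. Let $\cW$ be the compact space of infinite words in $L$ and $R$ beginning with $L$. We identify an irrational number $[0;a_1,a_2,\dots]$ with the word $L^{a_1}R^{a_2}L^{a_3}\cdots$. The other words end in $L^\infty$ or $R^\infty$ and have rational values in $[0,1]$. Consider the sector
$$
\Omega=\{h ~|~ 0<|h|<h_0,\ |\arg h|<\pi/6\}.
$$

\begin{lemma}\label{lem:words}
\begin{itemize}
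\item[(i)] For $w\in\cW$, the limit $\xi_h(w)$ of $g_h\cdot1$ along the prefixes $g$ of $w$ exists, is holomorphic on $\Omega$, and has modulus at most $4$. For real $h$ it lies in $[0,1]$, and $\xi_h(y)=\Theta_h\cdot[y]_q$ if $y$ is irrational.
\item[(ii)] If $h>0$ and $g$ is the longest common prefix of $w\neq w'$, then
$$
ch^3\|g\|_h^{-2}\leq|\xi_h(w)-\xi_h(w')|\leq C\min\big(h^{-2}\|g\|_h^{-2},\ \|g\|_0^{-1}\big).
$$
\item[(iii)] We have $\|g\|_h\leq Ce^{|h||g|}\|g\|_0$. If $h$ is real, then $g_h\geq g_0$ entrywise and $\|g\|_h\geq(\cosh h)^{|g|}$.
\end{itemize}
\end{lemma}

\begin{proof}
For a word in $L$ and $R$ we have $g_h=e^{|g|h}\Theta_hg_q\Theta_h^{-1}$, where $g_q$ is a product of matrices $\left(\begin{smallmatrix}q&0\\q&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}q&1\\0&1\end{smallmatrix}\right)$. The entries of $g_q$ are polynomials of degree at most $|g|$ with nonnegative coefficients. This gives the upper bound in (iii), as a final factor $J$ does not change the norm. The lower bounds are clear from the form of $T_h$.

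Let $h>0$. Both $T_h$ and $J$ preserve $[v^{-1},v]$, the map $T_h$ sends $[0,\infty]$ into $[1,\infty]$, and $T_h\cdot v^{-1}=1+h+O(h^2)$. Let $g$ begin with $L$, and let $(\ec,\ed)$ be the bottom row of $g_h$. Then $g_h\cdot[0,\infty]\subset[0,1]$, so $\ec+\ed\geq\|g\|_h/2$. Also $\ec,\ed\geq1$. Hence
\begin{equation}\label{eq:length}
\text{the interval } g_h\cdot[0,\infty]\text{ has length } 1/(\ec\ed)\leq4/\|g\|_0 .
\end{equation}
This proves convergence for real $h$. The difference in (ii) equals
$$
\frac{\zeta'-\zeta}{(\ec\zeta+\ed)(\ec\zeta'+\ed)},\qquad\text{with } v^{-1}\leq\zeta\leq1\text{ and }1+\tfrac h2\leq\zeta'\leq v,
$$
and (ii) follows. As $\Theta_h\cdot0=v^{-1}=\xi_h(L^\infty)$, we have $\Theta_h\cdot[g\cdot0]_q=\xi_h(gL^\infty)$. Theorem~\ref{thm:etingof} then gives $\xi_h(y)=\Theta_h\cdot[y]_q$.

Finally, let $h\in\Omega$ and $\operatorname{Re}\zeta\geq0$. Since $\beta-1=h^2+O(h^4)$,
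$$
\operatorname{Re}\Big[(\zeta\cosh h+\beta)\overline{((\beta-1)\zeta+\cosh h)}\Big]\geq\tfrac13|h|^2|\zeta|^2-2|h|^2|\zeta|+\tfrac12>0.
$$
Moreover $|T_h\cdot\zeta|\geq1/4$. So $L_h$ and $R_h$ preserve the right half-plane, and $|g_h\cdot 1|\leq4$. Vitali's theorem completes the proof of (i).
\end{proof}

We set $\xi_h(y)=\Theta_h\cdot[y]_q$ for every irrational $y$, so that $\xi_h(M\cdot y)=M_h\cdot\xi_h(y)$ by Theorem~\ref{thm:jouteur}. For $w\in\cW$, define $u_h(w)=\xi_h(w)+O(h^2)$ by
$$
\xi_h(w)=v\tanh(hu_h(w)).
$$
The functions $u_h(w)$ are holomorphic and uniformly bounded on $\Omega$, nonnegative for real $h$, and satisfy Lemma~\ref{lem:words}(ii) as well. In this coordinate $T_h^\sigma$ is a translation:
$$
T_h^\sigma\cdot v\tanh(hu)=v\tanh (h(u+\sigma)).
$$

\subsection{Behaviour near $q=1$}

The rational case of the next lemma is a form of Lasker's formula for the derivative of a $q$-rational number \cite{Las}.

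\begin{lemma}\label{lem:slope}
Let $w\in\cW$ have value $y$. As $h\to0^+$, we have $u_h(w)=y+\chi(w)h+o(h)$. Here $\chi(w)=0$ if $y$ is irrational. If $y$ has denominator $b$, then $\chi(w)=b^{-2}$ when $w$ ends in $L^\infty$, and $\chi(w)=-b^{-2}$ when $w$ ends in $R^\infty$.
\end{lemma}

\begin{proof}
In the rational case, use $\xi_h(gL^\infty)=g_h\cdot v^{-1}$, $\xi_h(gR^\infty)=g_h\cdot v$ and $g_h=g_0+O(h^2)$. In the irrational case put $y_k=[0;a_{k+1},\dots]$. From $\xi_h(y)=v^{-1}\coth (h(a_1+u_h(y_1)))$ we get
$$
u_h(y)=\frac1{a_1+u_h(y_1)}+O\big(\min(h,a_1h^2)\big).
$$
Therefore $|u_h(y)-y|\leq y\,|u_h(y_1)-y_1|+C\min(h,a_1h^2)$. Iterating, and using $y_ky_{k+1}\leq1/2$, we obtain
\[
|u_h(y)-y|\leq C\sum_{k\geq1}2^{-k/2}\min(h,a_kh^2)=o(h).\qedhere
\]
\end{proof}

We call $\eta$ \emph{dyadic} if it is a power of $2$ smaller than $h_0/10$, and we put $I(\eta)=[\eta,2\eta]$.

\begin{lemma}\label{lem:lower}
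Fix $M\geq1$ and a dyadic $\eta_0$. Let $f$ be holomorphic on $\Omega$, with $|f|\leq M$ and $\max_{I(\eta_0)}|f|\geq e^{-B}$, where $B\geq1$. For every dyadic $\eta<\eta_0$, the mean of $\log(M/|f|)$ over $I(\eta)$ is at most $CB\eta^{-C}$, where $C$ depends only on $M$ and $\eta_0$.
\end{lemma}

\begin{proof}
The function $\phi=\log(M/|f|)$ is nonnegative and superharmonic. Apply the Riesz decomposition and Harnack's inequality \cite{Ran} in $\Omega\cap\{|h|<5\eta\}$. Since the logarithmic kernel is integrable along segments, the mean of $\phi$ over $I(\eta)$ is at most $C\min_{I(2\eta)}\phi$. By scaling, this constant is absolute. Iterate $\log_2(\eta_0/\eta)$ times.
\end{proof}

\section{Rigid pairs}\label{sec:rigid}

We show that for a set of pairs $(y_-,y_+)$ of positive measure, the function $u_h(y_-)+u_h(y_+)$ determines the pair in a quantitative way. We then define $\cE$.

\subsection{Separation of norms}

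\begin{defi}
A pair $(y,w)\in\cW^2$ is \emph{$(\mu,\eta_*,s_*)$-separated} if the following holds. For every prefix $g$ of $y$ of length $s\geq s_*$, every prefix $g'$ of $w$, and every dyadic $\eta\in[s^{-1/40},\eta_*]$, we have
$$
\big|\log\|g\|_h-\log\|g'\|_h\big|\geq s^{1/40}
$$
for all $h\in I(\eta)$ outside a set of measure at most $\mu\eta$.
\end{defi}

\begin{prop}\label{prop:separated}
For every $\mu>0$ there is a dyadic $\eta_*$ such that the measure of
$$
\{y\in(0,1) ~|~ (y,w)\text{ is not }(\mu,\eta_*,s_*)\text{-separated}\}
$$
tends to $0$ as $s_*\to\infty$, uniformly in $w\in\cW$.
\end{prop}

This estimate of Littlewood--Offord type is proved in Appendix~\ref{appendix}.

\subsection{Recovering a pair from its sum}

We begin with pairs whose second word is $L^\infty$.

\begin{lemma}\label{lem:unique}
Let $w_0\in\cW$ have its value in $[1/3,2/3]$. Then $u_h(w_0)+u_h(L^\infty)$ is not constant. Suppose moreover that
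$$
\alpha\big(u_h(w_0)+u_h(L^\infty)\big)=k+u_h(w)+u_h(w')
$$
identically, with integers $\alpha\geq1$ and $k$, and with $w,w'\in\cW$. Then $\alpha=1$, $k=0$ and $\{w,w'\}=\{w_0,L^\infty\}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:slope}, $\chi(L^\infty)=1$, every other word has $\chi\leq1/4$, and $|\chi(w_0)|\leq1/4$. This gives the first assertion, and
$$
\chi(w)+\chi(w')=\alpha(1+\chi(w_0))\geq3\alpha/4.
$$
So one of the words, say $w'$, is $L^\infty$. If $\alpha\geq2$, then $w=L^\infty$ too, which forces $\alpha=2$ and $\chi(w_0)=0$. Then $w_0$ is irrational, whereas $h\to0$ gives $2w_0=k$. Hence $\alpha=1$ and $u_h(w_0)=k+u_h(w)$. Letting $h\to0$ gives $k=0$, and Lemma~\ref{lem:words}(ii) gives $w=w_0$.
\end{proof}

\begin{prop}\label{prop:rigid}
There are a Borel set $\cG\subset(0,1)^2$ of positive measure, a dyadic $\eta_0$, and constants $s_0,C_0$, such that every $(y_-,y_+)\in\cG$ has the following properties.
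\begin{itemize}
\item[(a)] For every $\mu>0$ it is $(\mu,\eta_*,s_*)$-separated, where $\eta_*$ and $s_*$ depend only on $\mu$.
\item[(b)] Let $\alpha\geq1$, $k$ and $s\geq s_0$ be integers, let $w,w'\in\cW$, and put
$$
\delta(h)=k+u_h(w)+u_h(w')-\alpha\big(u_h(y_-)+u_h(y_+)\big).
$$
If $\max_{I(\eta_0)}|\delta|<e^{-C_0s}$, then $\alpha=1$ and $k=0$. Moreover, after possibly exchanging $w$ and $w'$, the first $s$ letters of $w$ are those of $y_-$, and the first $s$ letters of $w'$ are those of $y_+$.
\end{itemize}
\end{prop}

\begin{proof}
Let $\eta_0$ be given by Proposition~\ref{prop:separated} for $\mu=1/2$. Take $s_0$ large in terms of $\eta_0$, and such that the measure in that proposition is at most $1/6$ for $s_*=s_0$.

We claim that there is $\nu>0$ such that the conclusion of (b) holds with $s=s_0$ whenever
$$
y_-\in[1/3,2/3],\qquad y_+<\nu,\qquad \max_{I(\eta_0)}|\delta|<\nu.
$$
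Otherwise take counterexamples with $\nu\to0$. The ratios $k/\alpha$ are bounded, and we may assume that they converge and that the four words converge in $\cW$. The limit of $y_+$ is $L^\infty$. If $\alpha$ is unbounded, dividing by $\alpha$ contradicts the first assertion of Lemma~\ref{lem:unique}. So we may assume that $\alpha$ and $k$ are constant. The limiting identity holds on $I(\eta_0)$, hence on $\Omega$. By Lemma~\ref{lem:unique}, the late terms of the sequence are not counterexamples. This proves the claim.

Let $\cG_0$ be the set of $(1/2,\eta_0,s_0)$-separated pairs of irrational numbers in $[1/3,2/3]\times(0,\nu)$. Its measure is at least $\nu/6$. We check (b) on $\cG_0$, for $C_0$ large. By the claim, we may assume that
$$
\delta=\delta^-+\delta^+,\qquad\delta^-=u_h(w)-u_h(y_-),\qquad\delta^+=u_h(w')-u_h(y_+),
$$
where both pairs of words have at least $s_0$ initial letters in common. By separation and Lemma~\ref{lem:words}(ii), there is $h\in I(\eta_0)$ at which one of $|\delta^-|$, $|\delta^+|$ is at least twice the other. (This is trivial if one of them vanishes.) There $|\delta|\geq\frac12\max(|\delta^-|,|\delta^+|)$. If one of the two pairs differs within the first $s$ letters, this is at least $e^{-C_0s}$, again by Lemma~\ref{lem:words}. So (b) holds.

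Finally, for each integer $p\geq1$ apply Proposition~\ref{prop:separated} with $\mu=1/p$, choosing $s_*$ so that the non-separated pairs have measure less than $2^{-p}\nu/12$. Removing all of them from $\cG_0$ gives $\cG$.
\end{proof}

\subsection{The set $\cE$}

Put $\psi(n)=n\log n\log\log n$.

\begin{defi}
Let $\cE_0$ be the set of tame numbers $x=[0;a_1,a_2,\dots]$ satisfying two conditions. First, the denominators of the convergents of $x$ are $e^{O(n)}$. Second, there is an irrational $z_0>1$ such that, for infinitely many $n$,
\begin{equation}\label{eq:giant}
\psi(n)\leq a_n\leq2\psi(n)\quad\text{and}\quad(y_-,y_+)\in\cG,
\end{equation}
where $y_-=[0;a_{n-1},\dots,a_1,z_0]$ and $y_+=[0;a_{n+1},a_{n+2},\dots]$. We put $\cE=\Gamma\cdot\cE_0$.
\end{defi}

\begin{prop}
The complement of $\cE$ has measure zero.
\end{prop}

\begin{proof}
We use standard facts from the metric theory of continued fractions \cite{IK}. Tameness and the first condition hold almost everywhere. Let $(a_i)_{i\in\ZZ}$ be distributed according to the natural extension of the Gauss measure, and put $z_0=[a_0;a_{-1},\dots]$. For every $n$, the triple $(y_-,a_n,y_+)$ has density $(a_n+y_-+y_+)^{-2}/\log2$. Hence the event \eqref{eq:giant} has probability $\asymp1/\psi(n)$. For $m\neq n$, the two events occur together with probability at most $C/(\psi(m)\psi(n))$.

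Since $\sum1/\psi(n)=\infty$, the second moment form of the Borel--Cantelli lemma \cite{KS} shows that infinitely many of these events occur with positive probability. By Fubini's theorem, $\cE_0$ contains a set of positive measure. The action of $\Gamma$ on $\RR$ is ergodic, and the result follows.
\end{proof}

\section{Varying a large partial quotient}\label{sec:vary}

\subsection{Setting}

Suppose that Theorem~\ref{thm:strong} fails. By Theorem~\ref{thm:jouteur}, there are $x_1\in\cE_0$ and tame $x_2,\dots,x_r\in(0,1)$, not equivalent to $x_1$, such that $[x_1]_q$ is algebraic over $\CC(q,[x_2]_q,\dots,[x_r]_q)$. Take $r$ minimal. Then any $r-1$ of the $r$ series are algebraically independent, and the $x_j$ are pairwise inequivalent.

Changing coordinates by $\Theta_h$ and clearing denominators, we get a polynomial $P(h;X_1,\dots,X_r)$, with coefficients holomorphic on $|h|\leq h_0$, such that
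\begin{equation}\label{eq:relation}
P\big(h;\xi_h(x_1),\dots,\xi_h(x_r)\big)=0.
\end{equation}
By minimality, for each position $i$ of the variable $X$,
\begin{equation}\label{eq:nonzero}
P\big(h;\xi_h(x_1),\dots,\xi_h(x_{i-1}),X,\xi_h(x_{i+1}),\dots,\xi_h(x_r)\big)\not\equiv0.
\end{equation}

From now on, $n$ tends to infinity through indices satisfying \eqref{eq:giant} for $x_1$, and $z_0,y_-,y_+$ are as in that condition. We pass to subsequences freely, and constants do not depend on $n$. Put
$$
A=a_n(x_1),\qquad n'=\lceil n(\log\log n)^{1/2}\rceil,\qquad\lambda=n(\log\log n)^{1/4},
$$
and choose a dyadic $\eta\asymp(\log n)^{-2}$. These scales satisfy
\begin{equation}\label{eq:scales}
\eta A=o(n),\qquad n=o(\lambda),\qquad\lambda=o(n'),\qquad n'\log n'=o(A).
\end{equation}

For each $j$, write $x_j=[0;a_1,a_2,\dots]$ and let $A_j=a_{n_j}$ be a largest one among $a_1,\dots,a_{n'}$. By tameness, \emph{the others have sum $o(A)$}. In particular $n_1=n$ and $A_1=A$. We may assume that
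$$
A_j/A\longrightarrow\alpha_j\in[0,\infty].
$$
When $\alpha_j>0$, tameness gives $n_j\geq c\sqrt n$, and we put
\begin{gather*}
G_j=JT^{a_1}JT^{a_2}J\cdots T^{a_{n_j-1}}J,\\
y_j^-=[0;a_{n_j-1},\dots,a_1,z_0],\qquad y_j^+=[0;a_{n_j+1},\dots,a_{n'},1,1,1,\dots].
\end{gather*}
Let $h>0$ and write $G_{j,h}=\left(\begin{smallmatrix}\ea_j&\eb_j\\\ec_j&\ed_j\end{smallmatrix}\right)$. This matrix and its mirror both send $[0,\infty]$ into $[0,1]$, so $\ec_j$ is the largest entry. Put
$$
\rho_j=\ec_j^{-2}\asymp\|G_j\|_h^{-2},\qquad p_j=-\ed_j/\ec_j\in[-1,0].
$$
Then $\rho_j\leq e^{-c\sqrt n}$, and
\begin{equation}\label{eq:pole}
G_{j,h}\cdot\zeta=\frac{\ea_j}{\ec_j}\pm\frac{\rho_j}{\zeta-p_j},\qquad
\Big|\frac{\ea_j}{\ec_j}-\xi_h(x_j)\Big|\leq\rho_j,\qquad|p_j+\xi_h(y_j^-)|\leq\rho_j.
\end{equation}
Indeed, $\xi_h(x_j)$ and $\xi_h(y_j^-)$ are images of points of $[1,\infty]$ under $G_{j,h}$ and its mirror respectively.

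We now replace $A_j$ by $A_j+\alpha_j\tau$, for $\tau\in\CC$. If $0<\alpha_j<\infty$, define
$$
\zeta_j=v\tanh \big(h(A_j+\alpha_j\tau+u_h(y_j^+))\big),\qquad X_j(h,\tau)=G_{j,h}\cdot\zeta_j .
$$
If $\alpha_j=0$, let $X_j(h,\tau)=\xi_h(x_j^*)$, where $x_j^*=[0;a_1,\dots,a_{n'},1,1,\dots]$. If $\alpha_j=\infty$, let $X_j(h,\tau)=G_{j,h}\cdot v$.

\subsection{Separation of frequencies}

\begin{lemma}\label{lem:freq}
Fix real numbers $\omega_1<\dots<\omega_p$. Let $F_1,\dots,F_p$ be holomorphic functions on the unit disc, depending on $\lambda\to\infty$, with $|F_l|\leq e^{o(\lambda)}$. Suppose that
$$
\frac1\lambda\log\max_{z\in[1/4,1/2]}\Big|\sum_lF_l(z)e^{\lambda\omega_lz}\Big|\longrightarrow-\infty .
$$
Then for some $c>0$ and all large $\lambda$, each $|F_l|$ is at most $e^{-c\lambda}$ on $|z|\leq1/2$.
\end{lemma}

\begin{proof}
Say that a function is small on a set if it is bounded there by $e^{-c\lambda}$ for some $c>0$ and all large $\lambda$. The sum is bounded by $e^{O(\lambda)}$ on the disc. By the two-constants theorem \cite{Ran}, it is small on $|z|\leq1/2$.

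We show by induction on $p$ that smallness of the sum on a segment $[0,\theta]$ suffices. Decrease $\theta$ and divide by $e^{\lambda\omega_pz}$. This shows that $F_p$ is small on $[\theta/2,\theta]$. Since $|F_p|\leq e^{o(\lambda)}$, the two-constants theorem shows that it is small on $|z|\leq1/2$. The last term of the sum is then small on some segment $[0,\theta']$, and can be removed.
\end{proof}

\begin{prop}\label{prop:vary}
Let $h\in I(\eta)$ and $|\tau|\leq2A$. Suppose that $|\zeta_j-p_j|\geq e^{-O(n)}$ whenever $0<\alpha_j<\infty$. Then for large $n$,
$$
\big|P\big(h;X_1(h,\tau),\dots,X_r(h,\tau)\big)\big|\leq e^{-n}.
$$
\end{prop}

\begin{proof}
We first lift the $X_j$ to holomorphic vectors. The function $\xi_h([0;1,1,\dots])$ is a simple fixed point of $JT_h$, so it is holomorphic near $h=0$. For $y=[0;b_1,\dots,b_m,1,1,\dots]$, let $V_h(y)$ be the vector
$$
(JT^{b_1}\cdots JT^{b_m})_h\binom{\xi_h([0;1,1,\dots])}{1}
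$$
divided by the value at $h=0$ of its second coordinate. It represents $\xi_h(y)$. By Lemma~\ref{lem:words}(iii), its norm is at most $Ce^{|h|\sum b_i}$, and its second coordinate is at least $c$ for small $h>0$. The point $X_j(h,\tau)$ is represented by
$$
W_j=\begin{cases}
V_h(x_j^*)&\text{if }\alpha_j=0,\\[2pt]
v^{-1}\|G_j\|_0^{-1}\,G_{j,h}\,T_h^{A_j+\alpha_j\tau}\,V_h(y_j^+)&\text{if }0<\alpha_j<\infty,\\[2pt]
\|G_j\|_0^{-1}\,G_{j,h}\binom{1}{v^{-1}}&\text{if }\alpha_j=\infty.
\end{cases}
$$
We have $v^{-1}T_h^\sigma=e^{h\sigma}\Pi_++e^{-h\sigma}\Pi_-$, where the matrices $\Pi_\pm$ are holomorphic at $h=0$ and independent of $\sigma$. In the middle case, therefore,
$$
W_j=e^{\alpha_jh(A+\tau)}W_j^++e^{-\alpha_jh(A+\tau)}W_j^-,
$$
with $W_j^\pm$ independent of $\tau$. Recall that $A_j-\alpha_jA=o(A)$ and that the remaining partial quotients have sum $o(A)$. So $|W_j^\pm|\leq e^{o(\lambda)}$ on the disc $|h|\leq h_1:=\lambda/A$. In the other two cases $W_j$ itself satisfies this bound.

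Let $\widehat P$ be the homogenization of $P$ in each variable separately. Expanding, we obtain
\begin{equation}\label{eq:expand}
\widehat P(h;W_1,\dots,W_r)=\sum_\omega F_\omega(h)e^{\omega h(A+\tau)}.
\end{equation}
Here $\omega$ runs over a fixed finite set of real numbers, and the $F_\omega$ are independent of $\tau$, holomorphic, and bounded by $e^{o(\lambda)}$ on $|h|\leq h_1$.

Take $\tau=0$ and $h\in[h_1/4,h_1/2]$. If $\alpha_j<\infty$, then $X_j=\xi_h(x_j^*)=\xi_h(x_j)+O(e^{-cn'})$. If $\alpha_j=\infty$, then
$$
|X_j-\xi_h(x_j)|\leq Cve^{-2hA_j}\leq Cve^{-\lambda A_j/(2A)}.
$$
These errors decay faster than any power of $e^{-\lambda}$. By \eqref{eq:relation} and $|W_j|\leq e^{O(\lambda)}$, so does \eqref{eq:expand}. Lemma~\ref{lem:freq}, with $z=h/h_1$, gives $|F_\omega|\leq e^{-c\lambda}$ on $|h|\leq h_1/2$.

Now take $h$ and $\tau$ as in the statement. By \eqref{eq:scales}, $h\leq h_1/2$ and $h|A+\tau|=o(n)$. So \eqref{eq:expand} has modulus at most $e^{-c\lambda+o(n)}$. Since $n=o(\lambda)$, it remains to see that the second coordinate of each $W_j$ has modulus at least $e^{-O(n)}$. For $\alpha_j\in\{0,\infty\}$ it is at least $c$. Otherwise, write $\zeta_j=v\tanh\theta$. The modulus is then at least
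$$
cv^{-1}|v\sinh\theta-p_j\cosh\theta|\geq cv^{-1}\min(1,|\zeta_j-p_j|),
$$
because the vector $(v\sinh\theta,\cosh\theta)$ has norm at least $1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:strong}}\label{sec:proof}

We keep the setting of Section~\ref{sec:vary}, and look for $h$ and $\tau$ contradicting Proposition~\ref{prop:vary}. Let $\cJ$ be the set of $j$ for which $\alpha_j$ is a positive integer. It contains $1$.

\subsection{Test functions}

For $i,j\in\cJ$, put $\gamma_{ji}=G_jG_i^{-1}\in\Gamma$, an undeformed matrix. We may assume that the ordering of the numbers $\|G_j\|_0$ does not depend on $n$, and that the matrices $G_j$ and $\gamma_{ji}$ converge after division by their norms.

\begin{lemma}\label{lem:gamma}
If $i\neq j$ and $\|G_i\|_0\leq\|G_j\|_0$, then $\gamma_{ji}\cdot z\to x_j$ for all real $z$ with at most one exception.
\end{lemma}

\begin{proof}
The limit of $G_j/\|G_j\|_0$ has rank one, and its image is the line $x_j$. The same holds for $i$. If $\gamma_{ji}$ were constant along a subsequence, we would get $x_j\sim x_i$. So $\|\gamma_{ji}\|_0\to\infty$, and the normalized limit $\gamma$ has rank one. Moreover
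$$
\frac{\gamma_{ji}^{-1}}{\|\gamma_{ji}\|_0}\cdot\frac{G_j}{\|G_j\|_0}=\frac{G_i}{\|\gamma_{ji}\|_0\|G_j\|_0}\longrightarrow0 .
$$
Thus $x_j$ is the kernel of the adjugate of $\gamma$, which is the image of $\gamma$. The conclusion holds for every $z$ other than the kernel of $\gamma$.
\end{proof}

Fix a set $\cZ$ of $r$ irrational numbers in $(0,1)$, avoiding the $x_j$ and the exceptions in Lemma~\ref{lem:gamma}. We also require that none of the polynomials \eqref{eq:nonzero} vanishes identically at $X=\xi_h(z)$, for $z\in\cZ$. This excludes only finitely many numbers.

For each nonempty $\cI\subset\cJ$, choose $i=i(\cI)\in\cI$ with $\|G_i\|_0$ minimal. For $z\in\cZ$ define
$$
f_{\cI,z}(h)=P\big(h;\xi_h(x_1'),\dots,\xi_h(x_r')\big),\qquad
x_j'=\begin{cases}\gamma_{ji}\cdot z&\text{if }j\in\cI,\\x_j&\text{if }j\notin\cI.\end{cases}
$$
Here $x_i'=z$, and $x_j'\to x_j$ for $j\neq i$. For large $n$, the functions $f_{\cI,z}$ are therefore uniformly bounded on $\Omega$, and they converge on $I(\eta_0)$ to nonzero analytic functions.

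\subsection{Choice of $h$}

For $j\in\cJ$ put
$$
\delta_j=A_j-\alpha_jA+u_h(y_j^-)+u_h(y_j^+)-\alpha_j\big(u_h(y_-)+u_h(y_+)\big).
$$
Call $j$ \emph{close} if $\alpha_j=1$, $A_j=A$, and there is a sign $\epsilon_j$ such that $y_j^-$ has at least $n^{1/4}$ initial letters in common with $y_{\epsilon_j}$, and likewise $y_j^+$ with $y_{-\epsilon_j}$. We may assume that closeness and the signs do not depend on $n$. For close $j$,
$$
\delta_j=\delta_j^-+\delta_j^+,\qquad\delta_j^-=u_h(y_j^-)-u_h(y_{\epsilon_j}),\qquad\delta_j^+=u_h(y_j^+)-u_h(y_{-\epsilon_j}).
$$
Let $g_j^-$ and $g_j^+$ be the longest common prefixes of these two pairs of words. If a pair is equal, the prefix is infinite and its norm is taken to be $\infty$. Let $g_j$ be the prefix of $g_j^-$ of length $\min(|g_j^-|,|G_j|)$. We call $g_j$ and $g_j^-$ \emph{marked} prefixes of $y_{\epsilon_j}$, and $g_j^+$ a marked prefix of $y_{-\epsilon_j}$. They all have length at least $n^{1/4}$.

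Put $\kappa=1/200$. For large $n$ we can choose $h\in I(\eta)$ with the following three properties.
\begin{itemize}
\item[(H1)] $|f_{\cI,z}(h)|\geq e^{-n^\kappa}$ for all $\cI$ and $z$.
\item[(H2)] $|\delta_j|\geq e^{-n^{1/3}}$ for every $j\in\cJ$ which is not close.
\item[(H3)] $\big|\log\|g\|_h-\log\|g'\|_h\big|\geq n^{1/160}$ for all finite marked prefixes $g$ of $y_-$ and $g'$ of $y_+$.
\end{itemize}
Indeed, each property fails on a set of measure $o(\eta)$. For (H1), use Lemma~\ref{lem:lower} and Markov's inequality, recalling that $\eta\asymp(\log n)^{-2}$. For (H2), there is nothing to prove if $|A_j-\alpha_jA|$ exceeds a large constant. Otherwise $\delta_j$ is uniformly bounded on $\Omega$, and Proposition~\ref{prop:rigid}(b) lets us apply Lemma~\ref{lem:lower} with $B=O(n^{1/4})$. For (H3), use Proposition~\ref{prop:rigid}(a). We fix such an $h$ for each $n$.

\begin{nota}
For two sequences indexed by $n$, write $a\preceq b$ if $|a|\leq e^{O(n^\kappa)}|b|$, and $a\approx b$ if $a\preceq b\preceq a$. Write $a\prec b$ if, for every $C$, we have $|a|\leq e^{-Cn^\kappa}|b|$ for large $n$. After extracting a subsequence, any two of the finitely many sequences considered below satisfy $a\preceq b$ or $b\prec a$.
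\end{nota}

By Lemma~\ref{lem:words}(iii), \eqref{eq:scales} and the definition of $\cE_0$, we have $\rho_1\geq e^{-O(n)}$. On the other hand, $\delta_1=u_h(y_1^+)-u_h(y_+)=O(e^{-cn'})$. So the set
$$
\cJ^*=\{j\in\cJ ~|~ \delta_j\preceq\rho_j\}
$$
contains $1$. Let $\cI$ consist of those $j\in\cJ^*$ for which $\rho_j$ is maximal with respect to $\preceq$, and let $i=i(\cI)$. Then $\rho_j\approx\rho_i\geq e^{-O(n)}$ for $j\in\cI$.

\begin{lemma}\label{lem:future}
Every $j\in\cI$ is close and satisfies $u_h(y_j^+)-u_h(y_i^+)\prec\rho_j$.
\end{lemma}

\begin{proof}
Since $\delta_j\preceq\rho_j\leq e^{-c\sqrt n}$, property (H2) shows that $j$ is close. Lemma~\ref{lem:words}(ii) gives $\delta_j^\pm\approx\|g_j^\pm\|_h^{-2}$. By (H3), one of $\delta_j^-$, $\delta_j^+$ is $\prec$ the other. They cannot cancel, so
$$
\delta_j^-\preceq\rho_j\quad\text{and}\quad\delta_j^+\preceq\rho_j .
$$

Next, we claim that $\rho_j\approx\|g_j\|_h^{-2}$. The prefix of $y_j^-$ of length $|G_j|$ is the mirror of $G_j$, up to a final $J$, and so has the same norm as $G_j$. If $g_j$ is this prefix, the claim is clear. Otherwise $g_j=g_j^-$ is shorter, and $\rho_j\preceq\|g_j\|_h^{-2}\approx\delta_j^-\preceq\rho_j$.

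It follows that $\|g_j\|_h\approx\|g_i\|_h$, and (H3) forces $\epsilon_j=\epsilon_i$. Applied to $g_j$ and $g_j^+$, property (H3) also excludes $\delta_j^+\approx\rho_j$. Hence $\delta_j^+\prec\rho_j$, and likewise $\delta_i^+\prec\rho_i$. The difference in the statement equals $\delta_j^+-\delta_i^+$.
\end{proof}

\subsection{Choice of $\tau$}

We take
$$
\tau=\sigma-A-u_h(y_-)-u_h(y_+)+\sqrt{-1}\,\pi/h,\qquad\sigma\in[-1,1].
$$
Then $|\tau|\leq2A$, and for $j\in\cJ$ we have $\zeta_j=v\tanh (h(\delta_j+\alpha_j\sigma-u_h(y_j^-)))$. By \eqref{eq:pole}, $p_j=v\tanh (h(t_j-u_h(y_j^-)))$ for some real $t_j=O(\rho_j)$. Therefore
\begin{equation}\label{eq:distance}
\min(1,|\zeta_j-p_j|)\asymp\min(1,|\delta_j+\alpha_j\sigma-t_j|),\qquad j\in\cJ.
\end{equation}

For $z\in\cZ$, formula \eqref{eq:pole} shows that the equation $X_i=\xi_h(z)$ has the solution
$$
\zeta_i=p_i\pm(1+o(1))\frac{\rho_i}{z-x_i}.
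$$
It is attained at a real value $\sigma_z=-\delta_i+O(\rho_i)$. These $r$ values satisfy $\sigma_z\preceq\rho_i$, and they are at mutual distance at least $c\rho_i$. Consequently, with a smaller $c$, we can choose $z\in\cZ$ so that $\sigma=\sigma_z$ satisfies
\begin{equation}\label{eq:avoid}
|\delta_j+\alpha_j\sigma-t_j|\geq c\rho_i\qquad\text{for all }j\in\cJ\setminus\cI,
\end{equation}
since each of these at most $r-1$ conditions excludes at most one $z$.

We claim that for every $j$,
\begin{equation}\label{eq:claim}
X_j(h,\tau)-\xi_h(x_j')\prec1,
\end{equation}
and that $|\zeta_j-p_j|\geq e^{-O(n)}$ when $0<\alpha_j<\infty$.

\medskip
\noindent$\bullet$ Case 1: $j\in\cI$. Since $i$ and $j$ are close, Lemma~\ref{lem:future} gives $\zeta_j-\zeta_i\prec\rho_j$. By Theorem~\ref{thm:jouteur},
$$
G_{j,h}\cdot\zeta_i=(\gamma_{ji})_h\cdot\xi_h(z)=\xi_h(x_j')\in[0,1].
$$
So \eqref{eq:pole} gives $|\zeta_i-p_j|\geq\rho_j$. Hence $|\zeta_j-p_j|\geq\rho_j/2$, and \eqref{eq:claim} follows from \eqref{eq:pole}.

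\medskip
\noindent$\bullet$ Case 2: $j\in\cJ\setminus\cI$. By \eqref{eq:distance} and \eqref{eq:avoid}, $|\zeta_j-p_j|\geq c\rho_i\geq e^{-O(n)}$. In view of \eqref{eq:pole}, it suffices to show that $\rho_j\prec\zeta_j-p_j$. This is clear if $\rho_j\prec\rho_i$. Otherwise $\rho_i\preceq\rho_j$, so $j\notin\cJ^*$, which means that $\rho_j\prec\delta_j$. Since $\sigma\preceq\rho_j$ and $t_j\preceq\rho_j$, we conclude by \eqref{eq:distance}.

\medskip
\noindent$\bullet$ Case 3: $\alpha_j$ is finite and not an integer. For real $a,b$ we have $|\tanh(a+\sqrt{-1}\,b)|\geq|\sin b|$. Thus $|\zeta_j|\geq v|\sin\pi\alpha_j|\to\infty$, and $X_j=\xi_h(x_j)+O(\rho_j)$.

\medskip
\noindent$\bullet$ Case 4: $\alpha_j\in\{0,\infty\}$. Then $X_j=\xi_h(x_j)+O(e^{-c\sqrt n})$, by Lemma~\ref{lem:words}(ii) or by \eqref{eq:pole}.

\medskip
This proves the claim. Proposition~\ref{prop:vary} applies, and together with \eqref{eq:claim} it gives $f_{\cI,z}(h)\prec1$. This contradicts (H1), and Theorem~\ref{thm:strong} is proved. \qed

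\section{Application to families of equations}\label{sec:applications}

\begin{proof}[Proof of Corollary~\ref{coro:families}]
A nonconstant analytic function is a submersion outside a null set, so it pulls back null sets to null sets. Hence all the $f_i(b)$ lie in $\cE$ for almost every $b$. Each of the countably many equations $f_j(b)=M\cdot f_i(b)$, with $i\neq j$, defines a null set. Now apply Theorem~\ref{thm:main}.
\end{proof}

\subsection{Vieta relations}

\begin{ex}
For real $b>2$, the equation $x^3-bx+1=0$ has three real roots, which depend analytically on $b$. If a fixed $M\in\Gamma$ sent one root to another for all $b$, it would preserve the function $x^2+1/x$. It would then fix the two poles, which have different orders, and so be the identity. Thus for almost every $b>2$ the three deformed roots are algebraically independent, and so are their elementary symmetric functions. No Vieta relation survives in any polynomial form. This agrees with the experiments reported in \cite{OU}.
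\end{ex}

\begin{ex}
For real $b>2$, the four roots of $x^4-bx^2+1=0$ are equivalent. When they are irrational, the computation in \cite[Section 5.1]{Jou} shows that the elementary symmetric functions of their deformations satisfy
$$
\Sigma_4=q^{-2},\quad\Sigma_3=-q^{-1}\Sigma_1,\quad(q-1)\Sigma_2=(q+q^{-1}-3)\Sigma_1+2(1-q^{-1}).
$$
When the roots lie in $\cE$, the transcendence degree is $1$. So $\Sigma_1$ is transcendental, and this list of relations is complete. For $x^4-bx^2+2=0$ and almost every $b>3$, the roots meet two orbits, and the transcendence degree is exactly $2$.
\end{ex}

\subsection{Exceptional numbers}

The next example rests on the classical fact that a generic pair of $2\times2$ matrices is conjugate to the pair of its transposes.

\begin{ex}
Let $B=L^2RL=\left(\begin{smallmatrix}2&1\\5&3\end{smallmatrix}\right)$ and write $B_h=\left(\begin{smallmatrix}\ea&\eb\\\ec&\ed\end{smallmatrix}\right)$. Define $\sigma=\sigma(h)$ by
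$$
\tanh h\sigma=\frac{\ed-\ea}{\ec v-\eb v^{-1}},\qquad\sigma(0)=\frac15 .
$$
Then $T_h^\sigma B_h$ has equal diagonal entries, so $T_h^\sigma B_h=\tilde B_hT_h^\sigma$. Also $T_h^\sigma$ commutes with $R_h$. Let $x\in(0,1)$ be an irrational number whose word is a concatenation of blocks $B$ and $R$. Let $x'$ be obtained by replacing each $B$ by $\tilde B$. Then $\xi_h(x')=T_h^\sigma\cdot\xi_h(x)$, and $x'=x+1/5$.

The entries of $T_h^\sigma$ and $\Theta_h$ are algebraic functions of $q$. Hence $[x]_q$ and $[x+1/5]_q$ are algebraically dependent. There are uncountably many such $x$, and $x+1/5\sim x$ is possible only for quadratic $x$. So an uncountable set has to be removed in Theorem~\ref{thm:main}.
\end{ex}

\appendix
\section{Proof of Proposition~\ref{prop:separated}}\label{appendix}

Let $y=[0;a_1,a_2,\dots]$ be uniformly distributed in $(0,1)$, and fix $\mu\in(0,1)$. Up to a final $J$, each prefix of $y$ has the form
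$$
g=JT^{a_1}J\cdots T^{a_m}JT^{b},\qquad0\leq b\leq a_{m+1}.
$$

\begin{lemma}\label{lem:LO}
There are a dyadic $\eta_*$ and a constant $C$, depending only on $\mu$, with the following property. Fix integers $m\geq1$ and $b\geq0$, a dyadic $\eta\in[m^{-1/10},\eta_*]$, and a continuous function $\phi$ on $I(\eta)$. With probability at least $1-Cm^{-11}$, the set
$$
E=\big\{h\in I(\eta) ~|~ \big|\log\|g\|_h-\phi(h)\big|\leq m^{1/10}\big\}
$$
has measure at most $\mu\eta$.
\end{lemma}

\begin{proof}
We may assume that $m$ is large. Put $H=1/\eta$, $\ell=\lfloor m^{1/2}\rfloor$ and $k=\lfloor m^{1/4}\rfloor$. Given the preceding ones, each partial quotient lies in $[H,2H)$ with probability at least $c/H$. So outside an event of probability $ke^{-c\ell/H}$, each of the ranges of indices $(2i\ell,(2i+1)\ell]$, $1\leq i\leq k$, contains such a quotient. Select the first one in each range, and call its value $b_i$. We condition on the selected positions and on the other values among $a_1,\dots,a_m$. The vector $(b_1,\dots,b_k)$ then ranges over all integer points of $[H,2H)^k$.

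\medskip
\noindent\underline{Additivity}. Write $g=GT^{b_i}G'$ at the $i$-th selected position. Define $u_\pm$ by $\tilde G_h\cdot1=v\tanh(hu_-)$ and $G'_h\cdot1=v\tanh(hu_+)$. Up to a factor independent of $b_i$, the norm $\|g\|_h$ equals
$$
\begin{pmatrix}1&v\tanh hu_-\end{pmatrix}T_h^{b_i}\binom{v\tanh hu_+}{1}=\frac{v\sinh (h(b_i+u_-+u_+))}{\cosh hu_-\cosh hu_+}.
$$
The sum $u_-+u_+$ lies in $[0,3]$. By \eqref{eq:length}, it changes by $O(1/\ell)$ when the other selected values vary. Changing these values one at a time, and using $k\leq\ell$, we find
\begin{equation}\label{eq:additive}
\log\|g\|_h=\phi_0(h)+\sum_{i=1}^k\log\sinh \big(h(b_i+\theta_i(h))\big)+O(1),
\end{equation}
where $\phi_0(h)$ and $\theta_i(h)\in[0,3]$ do not depend on $b_1,\dots,b_k$.

The same computation applies at $h=0$, with terms $\log(b_i+\theta_i(0))$. The probability of given values $a_1,\dots,a_m$ is comparable to $\|JT^{a_1}\cdots JT^{a_m}J\|_0^{-2}$. Hence the conditional law of $(b_1,\dots,b_k)$ is at most a constant times a product law in which each value of each $b_i$ has probability $\asymp1/H$. It suffices to estimate probabilities for this product law.

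\medskip
\noindent\underline{Anticoncentration}. Put $d=440$. Take $h_1,\dots,h_d\in I(\eta)$ at mutual distance at least $\mu\eta/(4d)$. The random vectors
$$
Y_i=\Big(\log\sinh \big(h_l(b_i+\theta_i(h_l))\big)\Big)_{1\leq l\leq d}\in\RR^d
$$
are independent and uniformly bounded. We claim that their covariance matrices are at least $c\,\mathrm{Id}$ if $\eta_*$ is small.

Indeed, the coordinates of $Y_i$ equal $\log\sinh(t_ls)+O(1/H)$, where $t_l=h_l/\eta$ and $s=b_i/H$ lie in $[1,2]$. For distinct $t_l>0$, no nontrivial linear combination of the functions $s\mapsto\log\sinh(t_ls)$ is constant: its derivative has a pole at $\sqrt{-1}\,\pi/t_l$ for the largest $t_l$ involved. The claim follows by compactness.

Thus the characteristic function of $Y_i$ has modulus at most $e^{-c|t|^2}$ on a fixed ball around $t=0$. Esseen's inequality \cite{Ess} bounds the probability that a random vector lies in a given unit cube by a constant times the integral of the modulus of its characteristic function over such a ball. For $\sum Y_i$, this gives $Ck^{-d/2}$. By \eqref{eq:additive}, the probability that $h_1,\dots,h_d$ all lie in $E$ is at most
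$$
Cm^{d/10}k^{-d/2}\leq Cm^{-d/40}=Cm^{-11}.
$$
If $E$ has measure greater than $\mu\eta$, the tuples in $E^d$ with the required spacing have measure at least $(\mu\eta/2)^d$. Fubini's theorem and Markov's inequality finish the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:separated}]
Outside a set of measure $O(1/M)$, we have $a_m\leq Mm^2$ for all $m$. For such $y$, a prefix $g$ of length $s\geq s_*$ has $m\geq m_*$, where $m_*\to\infty$ with $s_*$. If $s_*$ is large in terms of $M$, then also $s\leq m^4$ and $b\leq m^3$. In particular $s^{1/40}\leq m^{1/10}$, and only values $\eta\geq m^{-1/10}$ are relevant.

If $|g'|>m^5$, Lemma~\ref{lem:words}(iii) gives $\log\|g'\|_h\geq m^5\eta^2/3$, whereas $\log\|g\|_h\leq Cm^4$. The required inequality then holds on all of $I(\eta)$. For each $m$, there remain $O(m^8\log m)$ choices of $b$, $g'$ and $\eta$. Apply Lemma~\ref{lem:LO} to each of them, with $\phi(h)=\log\|g'\|_h$. The set of non-separated $y$ has measure at most
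$$
\frac CM+C\sum_{m\geq m_*}m^{-3}\log m ,
$$
uniformly in $w$. Let $s_*\to\infty$, and then $M\to\infty$.
\end{proof}

\end{document}
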